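# SUSY dark matter from bulk annihilation: a mass ceiling for arbitrary slepton soft terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an upper bound on the rate of bino annihilation through slepton exchange (bulk annihilation). It holds at all velocities and for every slepton mass matrix, whatever the trilinear terms, flavour mixing and CP phases. For charged lepton final states it is the best possible bound to first order in the squared velocity. We also show that cancellations among slepton loops cannot hide a large annihilation amplitude from the lepton dipole moments. The share of bulk annihilation in the depletion of relic binos is then at most $(M_*/M)^2$, where $M$ is the lightest charged slepton mass, irrespective of the other mechanisms at work. For a bino heavier than 40 GeV, $M_*=304$ GeV in general, 269 GeV with the dipole limits, and 220 GeV if CP is also conserved. With unified gaugino masses, pure bulk annihilation needs a gluino below 1.9 TeV for any slepton soft terms.

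## 1 Introduction

The Large Hadron Collider (LHC) has pushed the gluino mass limit beyond 2 TeV in the usual simplified models [1]. At the start of the 7 TeV run, Bhattacharyya, Datta and Poddar [2] asked what such searches could reveal about the origin of the dark matter relic density. Following [3], they considered two zones of minimal supergravity (mSUGRA) opened by a large negative trilinear term $A_0$:

I) Bulk annihilation of the lightest neutralino dominates.

II) Stau coannihilation dominates, and bulk annihilation supplies a smaller share.

Their simulations of selected points showed that part of this space gives an observable jets + missing energy signal. They proposed the ratio of the zero-lepton and one-lepton rates as a discriminator between the mechanisms.

Within mSUGRA the matter is now settled. The bulk region is excluded, and a global fit rejects stau coannihilation at 95% CL [4]. With non-universal soft terms both mechanisms survive. Recent scans of particular unified models find bulk solutions with staus below about 120 GeV [5] or 158 GeV [6]. Minimal slepton coannihilation allows binos up to about 430 GeV [7].

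The idea that the relic density limits the bino and sfermion masses from above is old [8], and mixing and phases are known to relax the limit [9]. Unmixed sleptons were treated in [10] and mixed staus in [11].

The closest work to ours is that of Fukushima, Kelso, Kumar, Sandick and Yamamoto [12]. Assuming lepton flavour conservation, they maximized the $s$-wave and $p$-wave terms separately for one flavour, and found a slepton below about 150 GeV in their scenarios. Building on [13], they also related the $s$-wave rate to the dipole moments for two mixed states. These results leave open what happens when all six charged sleptons mix, in which case their dipole contributions may cancel.

Here we treat all 36 real parameters of the charged slepton mass matrix at once. There are three new results:

- the joint maximum of the $s$-wave and $p$-wave rates (section 2);
- a limit on what dipole cancellations can conceal (section 3);
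- a bound on the bulk share which needs only the lightest charged slepton mass, and so covers both zones without a scan (section 4).

Our ceilings lie above those of [5, 6, 12] because they apply to a much larger class of spectra. Collider consequences are discussed in section 5. The analysis is analytic throughout.

## 2 The allowed annihilation rate for arbitrary slepton soft breaking terms

We work under the following conditions:

- The lightest sparticle is a bino of mass $m$. Admixtures are discussed at the end of this section.
- Annihilation is computed at tree level. Lepton masses are neglected in the kinematics, but left-right slepton mixing is kept.
- The charged slepton mass matrix $\mathcal M^2$ is any Hermitian $6\times6$ matrix with eigenvalues $M_a^2\ge M^2\ge m^2$. The phase of the bino mass is absorbed in it.

Let $b=1-4m^2/s$ be the squared bino velocity in the centre of mass frame, and let $W=2\sqrt b\,\sigma$, summed over all lepton pairs. We shall show that

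$$
\frac{W}{\sigma_0}\le(17+\nu)\,b+n\Big(1-\frac{55}{12}b+10b^2\Big),\qquad \sigma_0=\frac{g'^4}{128\pi M^2}. \tag{1}
$$

Here $\nu=M^2/M_{\tilde\nu}^2$, where $M_{\tilde\nu}$ is the lightest sneutrino mass. For an arbitrary matrix $n=3$. If flavour is conserved, $n$ is the number of flavours with left-right mixing. In mSUGRA $n=1$ when the electron and muon Yukawa couplings are neglected.

We begin with the exact cross section. Let $c$ be the cosine of the scattering angle, and let a bar denote the average over $c$. Put

$$
A=m^2-t=\tfrac s2(1-\sqrt b\,c),\qquad B=m^2-u=\tfrac s2(1+\sqrt b\,c),
$$

$$
\delta=1-\frac{m^2s}{AB}=\frac{b(1-c^2)}{1-bc^2}.
$$

Define the commuting matrices

$$
K=\mathcal M^2-m^2,\quad \alpha=\frac{A}{K+A},\quad \gamma=\frac{B}{K+B},\quad \phi=\alpha-\gamma,\quad z=\sqrt{\alpha\gamma}.
$$

Subscripts $LL$, $LR$, $RR$ denote $3\times3$ blocks. We write $(X,X')={\rm Re\,tr}\,X^\dagger X'$ and $\|X\|^2=(X,X)$. The diagonal matrix $Y$ contains the hypercharge moduli $Y_L=1/2$ and $Y_R=1$.

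The $t$- and $u$-channel amplitudes are the entries of $2g'^2Y(\alpha/A)Y$ and $2g'^2Y(\gamma/B)Y$, multiplied by spinor factors. The spin sums of the squared factors are $A^2$ and $B^2$. Their interference, including the Fermi sign, is $-2m^2s$ in the diagonal blocks and $2(AB-m^2s)$ in the off-diagonal blocks. For charged leptons this gives $W=g'^4\bar H/(8\pi s)$, or $W/\sigma_0=16M^2\bar H/s$, where

$$
H={\rm tr}(Y^2\phi Y^2\phi)+2\delta\,{\rm tr}(Y^2\alpha Y^2\gamma)+4Y_L^2Y_R^2\,(\alpha_{LR},\gamma_{LR}). \tag{2}
$$

Near threshold, (2) reproduces the $s$-wave rate of [12] and the unmixed $p$-wave rate of [10].

For real functions $f$ and $g$ of $K$ there are two identities:

$$
{\rm tr}(Y^2fY^2g)={\rm tr}(Y^4fg)-\tfrac9{16}(f_{LR},g_{LR}), \tag{3}
$$

$$
(f_{LR},g_{LR})=\sum_{a<a'}|\langle a|\Pi_L|a'\rangle|^2(f_a-f_{a'})(g_a-g_{a'}). \tag{4}
$$

Here $\Pi_L$ projects on the left sleptons and $|a\rangle$ are the mass eigenstates. The first follows by expanding in blocks, since $(Y_R^2-Y_L^2)^2=9/16$. The second follows by evaluating $\frac12([\Pi_L,f],[\Pi_L,g])$ in the chiral basis and in the mass basis.

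With $P=\phi^2+2\delta\alpha\gamma$, eq. (3) turns (2) into

$$
H={\rm tr}(Y^4P)-\tfrac9{16}\|\phi_{LR}\|^2+\big(1-\tfrac98\delta\big)(\alpha_{LR},\gamma_{LR}). \tag{5}
$$

Both $\alpha$ and $\gamma$ decrease with $K$, and $\alpha_a\gamma_{a'}+\alpha_{a'}\gamma_a\ge2z_az_{a'}$. Hence (4) gives

$$
0\le(\alpha_{LR},\gamma_{LR})\le\|z_{LR}\|^2. \tag{6}
$$

Next we bound $z$ and $P$, one eigenvalue at a time. Let $D=(K+A)(K+B)=K^2+Ks+AB$. Since $m^2s\le AB\le s^2/4$, we have $D\ge D_0\equiv K^2+M_a^2s$, and $z^2=AB/D$ obeys

$$
\frac{m^2s}{D_0}\le z^2\le\Big(\frac{s/2}{K+s/2}\Big)^2\le\frac{s}{4M_a^2(1+b)}. \tag{7}
$$

The last step uses $K+s/2=M_a^2+s(1+b)/4$. Thus the matrix $\zeta=2Mz\sqrt{(1+b)/s}$ lies between 0 and 1.

The explicit form of $P$ is $s^2b\,[c^2K^2/D^2+(1-c^2)/(2D)]$. Put $Q=M^2s/D_0\le1$. Since $K^2/D_0\le1-Q$,

$$
\frac{16M^2}{s}\bar P\le\frac{16b}{3}\,Q\Big(1+\frac{K^2}{D_0}\Big)\le\frac{16b}{3}F,\qquad F\equiv Q(2-Q)\le1. \tag{8}
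$$

For the three sneutrinos $H={\rm tr}P/16$. Applying (8) with $M_{\tilde\nu}$ in place of $M$ gives the term $\nu b$ in (1).

The lower bound in (7) says that $(1-b^2)Q\le\zeta^2\le\zeta$. The function $Q(2-Q)$ is increasing and concave on $[0,1]$ and vanishes at 0. Therefore $(1-b^2)F\le\zeta(2-\zeta)$, and

$$
F\le1+b^2-G^2,\qquad G\equiv1-\zeta. \tag{9}
$$

Combining (5), (6), (8) and $\delta\ge b(1-c^2)$, we find that the charged lepton part of $W/\sigma_0$ is at most the angular average of

$$
\frac{16b}{3}{\rm tr}(Y^4F)+k\|G_{LR}\|^2,\qquad k=\frac{4}{1+b}\max\Big\{0,\,1-\tfrac98b(1-c^2)\Big\}. \tag{10}
$$

The two terms in (10) cannot both be maximal. At each angle, rotate the left and right sleptons separately so that $G_{LR}$ is diagonal. This leaves $Y$ unchanged and splits (10) into three pairs of basis states $(L_i,R_i)$. A pair with $G_{L_iR_i}=0$ contributes at most $\epsilon\equiv17b/3$, because $F\le1$.

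For any other pair let $l=G_{L_iL_i}$ and $d=|G_{L_iR_i}|$. From $G^2\le G$ we get

$$
l^2+d^2\le(G^2)_{L_iL_i}\le l .
$$

So we can write $d^2=p(1-p)$ with $0\le p\le\frac12$, and then $l\ge p$. It follows that $(G^2)_{L_iL_i}\ge p^2+d^2=p$. The same holds for $R_i$. By (9), the contribution of the pair exceeds $\epsilon$ by at most

$$
\epsilon b^2-\epsilon p+kp(1-p)\le\epsilon b^2+\frac k4-\frac\epsilon2+\frac{\epsilon^2}{4k}\qquad(k>0). \tag{11}
$$

For $b\le2/5$ we have $k\ge11/7$ and

$$
\frac{\bar k}{4}=\frac{1-3b/4}{1+b}\le1-\tfrac74b+\tfrac74b^2 .
$$

Also $\epsilon^2/(4k)\le5.11\,b^2$ and $\epsilon b^2\le2.27\,b^2$. The average of (11) is therefore at most $1-\frac{55}{12}b+10b^2$.

For $b>2/5$ we use only $F\le1$ and $d\le\frac12$. The excess is then at most $1/(1+b)<5/7$, while the same polynomial exceeds $23/30$. At most $n$ pairs have $d\ne0$, so (1) is proved.

To see that (1) is optimal, take $M=m$. In $n$ flavours choose maximal left-right mixing and send the heavier state to infinite mass. Give all other charged sleptons the mass $m$. Then $\alpha$ and $\gamma$ tend to the same projector, and (5) becomes

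$$
H=\tfrac{17}{8}\,\delta\,\big(3-\tfrac n2\big)+\tfrac n4\big(1-\tfrac98\delta\big).
$$

Since $\bar\delta=2b/3+O(b^2)$, the charged lepton rate is

$$
W/\sigma_0=4(1-b)\bar H=n+\big(17-\tfrac{55}{12}n\big)b+O(b^2). \tag{12}
$$

This saturates the charged lepton part of (1) through order $b$.

The bound changes little under small neutralino admixtures. For a general neutralino, $Y$ is replaced by a coupling matrix $\mathcal Y=(U,V)$, whose $6\times3$ blocks belong to the two lepton chiralities. The first two terms of (2) are at most ${\rm tr}[(\mathcal Y\mathcal Y^\dagger)^2P]$, since the difference is a sum of non-negative terms as in (4). The last term becomes $4(U^\dagger\alpha V,U^\dagger\gamma V)$. Write $\alpha=\frac12\alpha_{\max}(1+R)$ with operator norm $|R|\le1$, and do the same for $\gamma$. Then (7) and (8) give, for charged leptons,

$$
W/\sigma_0\le\tfrac{16}{3}b\,{\rm tr}(\mathcal Y\mathcal Y^\dagger)^2+4\big(\|U^\dagger V\|+\sqrt3\,|U||V|\big)^2. \tag{13}
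$$

For a bino the last term is 3. A higgsino admixture adds entries of size $m_\tau\tan\beta/(2|\mu|)$ to $\mathcal Y$ [11]. For $\tan\beta=50$ and $|\mu|=1.5$ TeV the term stays below 3.4. Eq. (13) covers the slepton exchange diagrams only, and the numbers below refer to the bino limit.

## 3 The allowed rate in the presence of dipole moment constraints

Write the dipole interaction as $\frac e2C_{ij}\bar\ell_{Li}\sigma^{\mu\nu}\ell_{Rj}F_{\mu\nu}+{\rm h.c.}$ Then

$$
\Delta a_i=2m_i\,{\rm Re}\,C_{ii},\qquad |d_i|=e\,|{\rm Im}\,C_{ii}|,
$$

$$
\Gamma(\ell_j\to\ell_i\gamma)=\tfrac14\alpha_{em}m_j^3\big(|C_{ij}|^2+|C_{ji}|^2\big).
$$

For massless leptons the bino-slepton loop [14] gives, up to an overall sign,

$$
C=\frac{g'^2}{96\pi^2m}\Phi_{LR},\qquad \Phi=\int_0^1\frac{6v(1-v)\,dv}{1+vK/m^2}. \tag{14}
$$

We allow arbitrary cancellations among the six sleptons in (14). We assume only that their sum respects the experimental limits without being cancelled by other sectors, such as chargino loops. The limits are:

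- $|\Delta a_\mu|<1.7\times10^{-9}$ [15] gives $|{\rm Re}\,C_{\mu\mu}|<8.1\times10^{-9}\ {\rm GeV}^{-1}$.
- ${\rm BR}(\tau\to\mu\gamma)<4.2\times10^{-8}$ and ${\rm BR}(\tau\to e\gamma)<3.3\times10^{-8}$ [16] limit the corresponding pairs of entries, added in quadrature, to $3.1\times10^{-9}$ and $2.8\times10^{-9}\ {\rm GeV}^{-1}$.
- $|\Delta a_e|<2\times10^{-12}$ gives $|{\rm Re}\,C_{ee}|<2\times10^{-9}\ {\rm GeV}^{-1}$. The limits from $d_e$ and $\mu\to e\gamma$ are far stronger [16].

The entries $C_{\tau\tau}$ and ${\rm Im}\,C_{\mu\mu}$ are not usefully constrained, as noted in [12]. We therefore call the $\tau\tau$ and $\mu\mu$ entries *open*. If CP is conserved, only $\tau\tau$ is open.

A prime will denote a block with its open entries set to zero. The limits above give $\|C'\|<10^{-8}\ {\rm GeV}^{-1}$. With $g'=0.36$ and $M\le500$ GeV this means

$$
(M/m)\,\|\Phi'_{LR}\|<0.04. \tag{15}
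$$

Now apply the argument after (10) in the flavour basis, without any rotation. It gives (1), with $n$ equal to the number of open entries, plus the extra term $(16M^2/s)\|z'_{LR}\|^2$. Since $z$ and $\Phi$ are different functions of $K$, this term need not vanish when $\Phi'_{LR}$ does. We show that it is nevertheless small, because the two functions are uniformly close.

Compare both with $z_0=2m^2/(K+2m^2)$. From (7) and $s\ge4m^2$ we have $z_0\le z\le(s/2)/(K+s/2)$. Hence

$$
0\le\frac{2M}{\sqrt s}(z-z_0)\le\frac{b\,M_a\sqrt s\,K}{(K+s/2)(K+2m^2)}\le\frac b{\sqrt2}. \tag{16}
$$

The last step uses $K+s/2\ge\sqrt{2Ks}$ and $M_a\sqrt K\le K+2m^2$.

For $\Phi$, substitute $v=(1+w)/2$ and put $\theta=1-z_0$. Then $(M_a/m)z_0=\sqrt{1-\theta^2}$, and

$$
\frac{M_a}{m}(\Phi-z_0)=\frac34\int_{-1}^1\frac{(1-w^2)\,w^2\theta^2\sqrt{1-\theta^2}}{1-w^2\theta^2}\,dw .
$$

The denominator equals $(1-\theta^2)+\theta^2(1-w^2)$, which is at least $2\theta\sqrt{(1-\theta^2)(1-w^2)}$. As $2M/\sqrt s\le M_a/m$, we obtain

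$$
0\le\frac{2M}{\sqrt s}(\Phi-z_0)\le\frac38\int_{-1}^1w^2\sqrt{1-w^2}\,dw=\frac{3\pi}{64}. \tag{17}
$$

By (16) and (17), the spectrum of $(2M/\sqrt s)(z-\Phi)$ lies in an interval of length $L=3\pi/64+b/\sqrt2$. Subtracting the midpoint of this interval does not change the $LR$ block. Each of the three singular values of that block is therefore at most $L/2$. The triangle inequality and (15) now give

$$
\frac{16M^2}{s}\|z'_{LR}\|^2\le\big(0.08+\sqrt3\,L\big)^2\le0.113+0.83\,b+1.5\,b^2. \tag{18}
$$

In particular, suppose the sleptons are tuned so that all nine dipole coefficients vanish. The threshold rate is then at most $3(3\pi/64)^2\sigma_0$, which is 2.2% of the general maximum.

## 4 The relic density and the ceiling on the slepton mass

The tree level $SU(2)$ relation gives $M_{\tilde\nu}^2\ge M^2-m_W^2$, so $\nu\le2$ for $M\ge114$ GeV. For smaller $M$ the final inequality (23) holds trivially. Eqs. (1) and (18) then take the form

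$$
W\le\sigma_0(n_0+n_1b+n_2b^2),
$$

with the coefficients listed in Table 1.

| Scenario | Slepton sector | $n_0$ | $n_1$ | $n_2$ |
|---|---|---|---|---|
| F0 | flavour conserved, no left-right mixing | 0 | 19 | 0 |
| F1 | flavour conserved, one mixed flavour | 1 | 173/12 | 10 |
| F2 | flavour conserved, two mixed flavours | 2 | 59/6 | 20 |
| G | arbitrary | 3 | 21/4 | 30 |
| D2 | arbitrary, with dipole limits | 2.113 | 10.67 | 21.5 |
| D1 | as D2, with CP conserved | 1.113 | 15.25 | 11.5 |

*Table 1: Coefficients of the bound on the rate. D1 and D2 assume $M\le500$ GeV.*

The thermal average can be bounded without expanding in the velocity. Let $x=m/T$. With the Møller velocity [17], $\langle\sigma v\rangle=\langle\kappa W\rangle$, where $\kappa=s/(4E_1E_2)$. Put $r=\langle m/E\rangle\le1$. Averaging over directions gives

$$
\langle\kappa\rangle=1-\omega,\qquad\langle\kappa b\rangle=\omega,\qquad\omega=\tfrac12(1-r^2).
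$$

Integration by parts with the weight $e^{-E/T}$ gives

$$
\langle{\bf p}^2/E\rangle=3T,\qquad\langle E\rangle=mr+3T,\qquad\langle{\bf p}^4/E\rangle=15T^2(mr+4T).
$$

The Cauchy-Schwarz inequality $r\langle E\rangle\ge m$ then implies $\omega\le3/(2x)$. Since $s-4m^2\le|{\bf p}_1-{\bf p}_2|^2$, we also have, for $x\ge20$,

$$
\langle\kappa b^2\rangle\le\Big\langle\frac{|{\bf p}_1-{\bf p}_2|^4}{16m^2E_1E_2}\Big\rangle=\frac{15}{8x^2}\Big(1+r^2+\frac{4r}{x}\Big)\le\frac{33}{8x^2}.
$$

In every scenario $n_1>n_0$, so

$$
\langle\sigma v\rangle\le\sigma_0\Big[n_0+\frac{3(n_1-n_0)}{2x}+\frac{33n_2}{8x^2}\Big]. \tag{19}
$$

We assume standard thermal freeze-out, with any additional annihilation and coannihilation channels. Let $\xi$ be the entropy density divided by the total sparticle number density. The Boltzmann equation [17, 18] reads

$$
\frac{d\xi}{dx}=\lambda\Big(1-\frac{\xi^2}{\xi_{eq}^2}\Big),\qquad\lambda=\sqrt{\frac\pi{45}}\,g_*^{1/2}M_{Pl}\,\frac{m}{x^2}\,\langle\sigma_{\rm eff}v\rangle. \tag{20}
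$$

In the non-relativistic regime $\xi_{eq}$ increases with $x$, so a solution which starts in equilibrium cannot overtake it. Also $d\xi/dx\le\lambda$. For any $x_1$ in this regime, therefore,

$$
\int_{x_1}^\infty\lambda\,dx\ge\xi(\infty)-\xi_{eq}(x_1). \tag{21}
$$

We choose $x_1$ near freeze-out and define the *bulk share* $f$ as the fraction of this integral due to bino pairs annihilating through slepton exchange. Pure bulk annihilation means $f=1$, and we identify zone I with $f>1/2$. Coannihilation multiplies the bulk term in $\langle\sigma_{\rm eff}v\rangle$ by a Boltzmann weight not exceeding one, so (19) still bounds that term.

The numerical inputs are rounded in the conservative direction:

- $\Omega h^2=2.744\times10^8\,(m/{\rm GeV})/\xi(\infty)\le0.123$ [19]. Hence $\xi(\infty)/m\ge2.230\times10^9\ {\rm GeV}^{-1}$.
- For $T<24$ GeV we take $g_*^{1/2}\le9.6$ and at most 90 entropy degrees of freedom [20]. This covers $m\le500$ GeV.
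- Counting only the two bino states gives $\xi_{eq}\le90\,e^x/(0.289\,x^{3/2})$. We use $x_1=21$, 22 and 23 for $m\ge40$, 100 and 260 GeV respectively. In each case $\xi_{eq}(x_1)/m<1.09\times10^8\ {\rm GeV}^{-1}$.

The integral in (21), divided by $m$, thus exceeds $2.121\times10^9\ {\rm GeV}^{-1}$. With $M_{Pl}=1.2209\times10^{19}$ GeV and $g'=0.36$, its bulk part is at most $(1.2936\times10^{15}\ {\rm GeV})\,I/M^2$, where

$$
I=\frac{n_0}{x_1}+\frac{3(n_1-n_0)}{4x_1^2}+\frac{11n_2}{8x_1^3}. \tag{22}
$$

The ratio gives our main result:

$$
\boxed{\,f\le\Big(\frac{M_*}{M}\Big)^2,\qquad M_*=781\ {\rm GeV}\times\sqrt I\,.} \tag{23}
$$

Pure bulk annihilation therefore requires $m\le M\le M_*$. The values of $M_*$ are given in Table 2.

| Scenario | $m\ge40$ GeV | $m\ge100$ GeV | $m\ge260$ GeV | Bound on $f$ for unified gaugino masses |
|---|---|---|---|---|
| F0 | 141 | 135 | 129 | 0.18 |
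| F1 | 210 | 203 | 198 | 0.42 |
| F2 | 261 | 254 | 248 | 0.65 |
| G | 304 | 297 | 290 | 0.89 |
| D2 | 269 | 262 | 255 | 0.69 |
| D1 | 220 | 213 | 207 | 0.46 |

*Table 2: The ceiling $M_*$ in GeV, rounded up. The last column is explained in section 5.*

Heavier spectra offer no escape. For $M>500$ GeV we use scenario G with $g_*^{1/2}\le11$, which covers the Standard Model plasma at all temperatures. This gives $f<0.43$.

The ceilings are not far from the best obtainable without further input. Equating the extremal rate $3\sigma_0$ to the usual thermal value $2.2\times10^{-26}\ {\rm cm^3/s}$ [21] gives $M\approx260$ GeV. This is only an estimate, to be compared with the bound of 290 GeV.

We have not imposed vacuum stability. It restricts the very large left-right terms of the extremal spectra [22], and can only lower the ceilings.

## 5 The signals at the LHC and at $e^+e^-$ colliders

With unified gaugino masses, $m_{\tilde g}/m$ is typically between 5 and 6. We take $m_{\tilde g}\le6.5\,m$ as the definition of this class. By Table 2, pure bulk annihilation needs $m\le290$ GeV, so

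$$
m_{\tilde g}<1.9\ {\rm TeV} \tag{24}
$$

for every choice of slepton masses, trilinear terms, flavour mixing and phases.

ATLAS excludes gluinos up to 2.30 TeV in the jets + missing energy channel, and up to 2.25 TeV for cascades through staus and tau sneutrinos [1]. These are simplified model limits, and we have not recast them for general spectra. The following conclusions apply wherever the weaker limit $m_{\tilde g}>2$ TeV holds.

In that case $M\ge m>2\ {\rm TeV}/6.5$, and (23) gives the last column of Table 2. Pure bulk annihilation is excluded in all six scenarios. Zone I is excluded in F1, which contains mSUGRA with any $A_0$ as well as its versions with non-universal scalar masses. It is also excluded in D1, where flavour mixing is arbitrary.

Eq. (23) also gives a one-sided discriminator between the mechanisms which does not need gaugino unification. Unlike a ratio of event counts, it involves no branching ratios or tagging efficiencies. A measurement of, or a lower limit on, either $M$ or $m$ suffices. For example, a 400 GeV bino implies $f\le0.53$ in scenario G and $f\le0.27$ in D1. The remainder must come from coannihilation, a resonance or some other channel.

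Finally, pure bulk annihilation of a bino heavier than 40 GeV guarantees a charged slepton pair threshold below

- 608 GeV in general,
- 538 GeV with the dipole limits,
- 440 GeV if CP is also conserved.

Under the assumption of section 3, a 550 GeV $e^+e^-$ collider thus has kinematic access to the whole bulk region. Detection efficiencies, especially for compressed spectra, require a separate study.

## 6 Conclusions

The test of bulk annihilation proposed in [2] for selected mSUGRA points extends to every slepton mass matrix. The rate obeys (1), whose charged lepton part is optimal to first order in the squared velocity. Cancellations among slepton loops can conceal only the small amount (18). The bulk share is then bounded by (23), whatever other channels are present.

With unified gaugino masses, a 2 TeV gluino limit rules out pure bulk annihilation for all slepton soft terms. Without unification, the mechanism requires a charged slepton below 304 GeV, or below 269 GeV with the dipole limits.

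These numbers assume a bino heavier than 40 GeV, tree level annihilation to massless leptons and standard cosmology. They limit the bulk share in zone II, but set no ceiling on coannihilation itself.
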